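# Exchange resonance and spin conversion in the Rashba-effect-induced spin dephasing of *n*-type quantum wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the kinetic Bloch equations of a Rashba quantum well in the Voigt configuration to leading order in the spin-orbit coupling. The spin polarization, the magnetic field, the Coulomb exchange field and the spin-conserving scattering are arbitrary. The dynamics reduces to two equations for the total spin, governed by one response function. The resonance between the exchange and Larmor frequencies shortens the spin dephasing time, and the anomalous peak found numerically by Weng and Wu lies on the low-polarization side of it. For a single spin-current mode with relaxation time $\tau$, the peak requires a Larmor frequency above $2.50/\tau$. For the nondegenerate Coulomb gas we prove that the peak exists at weak scattering. The resonance also converts transverse spin into spin along the field. At most one half of the initial polarization can be converted, and this limit is reached as the scattering vanishes.

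## I. INTRODUCTION

Spintronic devices need long-lived electron spins. In $n$-type quantum wells (QWs) the lifetime is usually set by the D'yakonov-Perel' (DP) mechanism [1,2], and in InAs the spin-orbit field behind it is mainly the Rashba field [3]. At large spin polarization the Hartree-Fock (HF) exchange field makes the relaxation nonlinear.

Weng and Wu studied this regime by solving the kinetic Bloch equations numerically [4,5]. In an in-plane magnetic field they found an anomalous peak in the spin dephasing time (SDT) as a function of the initial polarization. They attributed it to a resonance of the HF, Zeeman and spin-orbit fields that suppresses the dephasing.

Parts of the problem have since been treated analytically. Glazov and Ivchenko included electron-electron collisions and the slowing of DP relaxation by the exchange field [6]. This slowing has been observed [7], and it is related to the precession of spin currents described by Leggett [8]. The dependence on the magnetic field is known at vanishing polarization [9]. Hankiewicz, Vignale and Tserkovnyak expressed the Gilbert damping of a Rashba gas through its spin conductivity [10].

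The closest work is that of Yu and Wu [11]. For elastic scattering they obtained a longitudinal rate in which the HF field adds to the Zeeman field. For transverse spins in (110) QWs they found numerically a peak followed by a valley. Their transverse formulas assume an HF field much weaker than the Zeeman field. To our knowledge there is no analytical theory of the transverse case when the two fields are comparable, which is where the anomaly occurs.

This paper gives such a theory, with impurity, phonon and Coulomb scattering included. In Sec. II we derive the equations for the total spin. In Sec. III(A) we obtain the conditions for the peak, and in Secs. III(B) and III(C) its dependence on the external parameters. Section III(D) treats the spin conversion. Section III(E) extends the equations to arbitrary interaction strength, and Sec. IV concludes.

## II. KINETIC EQUATIONS

We use the model of Ref. [4] and set $\hbar=k_B=1$. Electrons of density $N_e$ occupy one subband with energy $\varepsilon_{\bf k}=k^2/2m^*$. The magnetic field lies along $x$, with Larmor frequency $\omega>0$. The Rashba field is ${\bf h}({\bf k})=\alpha(k_y,-k_x,0)$, and the screened Coulomb interaction is $V_q=V_0/(q+q_0)$.

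Writing the density matrix as $\rho_{\bf k}=(N_{\bf k}+{\bf S}_{\bf k}\cdot\boldsymbol\sigma)/2$, we have

$$
\dot{\bf S}_{\bf k}=\Big[\omega{\bf e}_x+{\bf h}({\bf k})-\sum_{{\bf k}'}V_{{\bf k}-{\bf k}'}{\bf S}_{{\bf k}'}\Big]\times{\bf S}_{\bf k}+\dot{\bf S}_{\bf k}\big|_{\rm scatt}. \tag{1}
$$

The scattering terms are given in Appendix A.

We expand in $\alpha$ with all other parameters fixed, as in the derivation of the ordinary DP formula. The SDT must therefore be long compared with $1/\omega$ and with the thermalization time. No assumption is made about the relative sizes of $\omega$, the HF field and the scattering rates.

The HF and scattering terms are invariant under spin rotations and conserve the total spin. In the frame rotating about $x$ at frequency $\omega$, the Zeeman term disappears and ${\bf h}$ becomes time dependent. For $\alpha=0$ the stationary states in this frame are

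$$
{\bf S}_{\bf k}=s_k{\bf n},\qquad s_k=f_{k+}-f_{k-}>0,\qquad \sum_{\bf k}s_k=N_eP .
$$

Here $f_{k\pm}$ are Fermi functions at the lattice temperature $T$ with chemical potentials $\mu_\pm$, and $P$ is the polarization. Let $\theta$ and $\chi$ be the polar and azimuthal angles of ${\bf n}$ about $x$. The initial state of Ref. [4] has this form with $\theta=\pi/2$.

At first order in $\alpha$ the source term $s_k{\bf h}\times{\bf n}$ is perpendicular to ${\bf n}$. It drives only a transverse correction $s_k\boldsymbol\phi_{\bf k}$. We represent transverse vectors by complex numbers, $\phi=\phi_\theta+i\phi_\chi$, so that ${\bf n}\times$ becomes multiplication by $i$. Linearizing Eq. (1) gives

$$
\dot\phi=-ih_\perp-(C+iA)\phi, \tag{2}
$$

$$
(A\phi)_{\bf k}=\sum_{{\bf k}'}V_{{\bf k}-{\bf k}'}s_{k'}(\phi_{\bf k}-\phi_{{\bf k}'}), \tag{3}
$$

where $C$ is the linearized scattering operator. Both $A$ and $C$ are real, symmetric and nonnegative in the scalar product

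$$
\langle a,b\rangle=\frac{1}{N_eP}\sum_{\bf k}s_ka^*_{\bf k}b_{\bf k}.
$$

For $A$ this follows from Eq. (3), and for $C$ it is shown in Appendix A. Both operators are invariant under rotations and reflections of ${\bf k}$.

With $c=\cos\theta$ and $\Phi=\chi+\omega t$, the components of the Rashba field are

$$
h_\perp=-h_x\sin\theta+h_y\Big[\frac{1+c}{2}e^{-i\Phi}-\frac{1-c}{2}e^{i\Phi}\Big],\qquad
h_\parallel=c\,h_x+h_y\sin\theta\cos\Phi. \tag{4}
$$

After a transient, each term $a\,e^{-i\nu t}$ of $h_\perp$ produces $\phi=-i(C+iA-i\nu)^{-1}a\,e^{-i\nu t}$. We write $h\equiv h_x$ and define

$$
G(\nu)=\langle h,(C+iA-i\nu)^{-1}h\rangle,\qquad \Gamma(\nu)={\rm Re}\,G(\nu)>0. \tag{5}
$$

By symmetry $h_y$ gives the same function, and the mixed terms vanish.

In the rotating frame the total spin changes only through $\sum_{\bf k}{\bf h}\times{\bf S}_{\bf k}$. The components of this torque give

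$$
\dot P=P\,{\rm Im}\langle h_\perp,\phi\rangle,\qquad \dot\theta+i\dot\chi\sin\theta=\langle h_\parallel,i\phi\rangle .
$$

The second-order correction to $\rho_{\bf k}$ is even in ${\bf k}$ and does not contribute. We insert Eq. (4) and average over a Larmor period. With $\Gamma_0=\Gamma(0)$ and $\Gamma_\pm=\Gamma(\pm\omega)$, the result is

$$
\dot P=-P\Big[\Gamma_0\sin^2\theta+\frac{(1+c)^2}{4}\Gamma_++\frac{(1-c)^2}{4}\Gamma_-\Big], \tag{6}
$$

$$
\dot\theta+i\dot\chi\sin\theta=\sin\theta\Big[-c\,G(0)+\frac{1+c}{4}G(\omega)-\frac{1-c}{4}G(-\omega)\Big]. \tag{7}
$$

For the component $P_x=P\cos\theta$ these combine to

$$
\dot P_x=-P\Big[\frac{(1+c)^2}{4}\Gamma_+-\frac{(1-c)^2}{4}\Gamma_-\Big]. \tag{8}
$$

Equations (6) and (8) are closed. They are nonlinear because $A$, $C$ and the scalar product depend on $P$. For $P\to0$ one has $A=0$ and $\Gamma_+=\Gamma_-$, and the known rates $1/T_1=\Gamma_+$ and $1/T_2=\Gamma_0+\Gamma_+/2$ are recovered [9].

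## III. ANALYTICAL RESULTS

Reference [4] takes the SDT from the envelope of $\sum_{\bf k}|\rho_{{\bf k},\uparrow\downarrow}|$, with the spin quantized along $z$. At leading order this sum oscillates between $N_e|P_x|/2$ and $N_eP/2$. We define the SDT $\tau_s$ by the initial slope of the upper envelope. Setting $\theta=\pi/2$ in Eq. (6) gives

$$
\boxed{\;\frac1{\tau_s}=\Gamma(0)+\frac14\big[\Gamma(\omega)+\Gamma(-\omega)\big].\;} \tag{9}
$$

A fit over a finite time window instead averages the rate along the solution of Eqs. (6) and (8).

The shape of $\Gamma$ can be bounded for any degeneracy and any scattering. Let $\bar h^2=\langle h,h\rangle$ and

$$
\gamma=\frac{\langle h,Ch\rangle}{\bar h^2},\quad
\tau=\frac{\langle h,C^{-1}h\rangle}{\bar h^2},\quad
\Omega=\frac{\langle h,C^{-1}Ah\rangle}{\bar h^2\tau},\quad
\sigma^2=\frac{\langle (A-\Omega)h,C^{-1}(A-\Omega)h\rangle}{\bar h^2\tau}.
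$$

Here $\tau$ is the DP correlation time, $\Omega$ is the exchange frequency of the spin current, and $\sigma$ is its spread. With $\kappa=\gamma\tau+\sigma^2\tau^2\ge1$, Appendix B proves

$$
\frac{\bar h^2\tau}{\kappa+(\Omega-\nu)^2\tau^2}\le\Gamma(\nu)\le\frac{\kappa\,\bar h^2\tau}{\kappa+(\Omega-\nu)^2\tau^2}. \tag{10}
$$

The response thus lies between two Lorentzians centered at $\nu=\Omega$.

The exchange field acts on the terms of Eq. (9) in opposite ways. It detunes the static Rashba component $h_x$, which lowers $\Gamma(0)$. It also tunes the rotating component $h_y$ into resonance, which raises $\Gamma(\omega)$ as $\Omega$ approaches $\omega$. The second effect resembles Hartmann-Hahn matching in magnetic resonance [12], and it speeds up the dephasing.

### A. Spin polarization dependence of the spin dephasing time

We first take $h$ to be a common eigenfunction of $A$ and $C$, so that $\kappa=1$. This holds for a strongly screened interaction when short-range impurity scattering dominates. Then $\Omega\propto P$ and $\tau$ is constant, as is $\bar h^2$ in the degenerate and nondegenerate limits. With $x=\Omega\tau$ and $b=\omega\tau$,

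$$
\frac1{\tau_s}=\bar h^2\tau F(x),\qquad
F(x)=\frac1{1+x^2}+\frac14\Big[\frac1{1+(x-b)^2}+\frac1{1+(x+b)^2}\Big]. \tag{11}
$$

In the general case, Eq. (10) shows that this formula is correct to within a factor $\kappa$.

A peak of $\tau_s$ requires $F'>0$ somewhere. Let $D(x)=x/(1+x^2)^2$ and $y=b-x$. Then

$$
-2F'(x)=4D(x)+D(2x+y)-D(y). \tag{12}
$$

The right side is positive for $y\le0$. It is also positive for $0<x\le1$, because there $4D(x)\ge x$, while $D'\ge-1/4$ everywhere. For fixed $y>0$ and $x\ge1$ it decreases strictly in $x$ toward $-D(y)$, so it has exactly one zero $X(y)$. Hence $\tau_s(x)$ has a peak if and only if

$$
\omega\tau>b_c=\min_{y>0}\,[\,y+X(y)\,]\simeq2.50. \tag{13}
$$

For $y=0.35$, $0.40$ and $0.45$ the bracket equals $2.511$, $2.497$ and $2.504$. The peak always lies at $\Omega<\omega$, and it first appears at $\Omega\simeq0.84\,\omega$. It is observable if this value of $\Omega$ is reached for $P<1$.

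For $b\gg1$ and $r=\Omega/\omega$ between 0 and 1,

$$
b^2F\to r^{-2}+\tfrac14\big[(1-r)^{-2}+(1+r)^{-2}\big].
$$

The minimum is $4.43$, at $r=0.615$. Therefore

$$
\Omega_{\rm peak}\simeq0.615\,\omega,\qquad
\frac{\tau_s^{\rm peak}}{\tau_s(P=0)}\simeq\frac{(\omega\tau)^2}{4.43},\qquad
\frac{\tau_s(\Omega=\omega)}{\tau_s(P=0)}\simeq4. \tag{14}
$$

The resonance $\Omega=\omega$ is thus a valley of the SDT. The peak is the window between the Lorentzians at $\Omega=0$ and $\Omega=\omega$. For example, $b=5$ gives $F(0)=1.02$, $F(3)=0.154$ and $F(5)=0.291$.

We next drop the single-mode assumption and keep the full momentum dependence of $V_q$. We consider the nondegenerate gas, where $s_k=Pn_k$ with $n_k$ the Maxwell distribution. Then $C$ is independent of $P$, and $A=PA_1$.

Weak scattering means $C=\eta C_1$ with $\eta\to0$. We assume $0<\gamma_0\le C_1\le\gamma_1$ on the first angular harmonic. Screened potentials supply the upper bound, and any admixture of short-range disorder supplies the lower one. The limit is consistent with Coulomb collisions, which are of second order in $V_0$ while $A$ is of first order.

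Define

$$
P_c=\frac{\omega}{\Delta_0},\qquad \Delta_0=\sum_{\bf k}V_kn_k, \tag{15}
$$

where $\Delta_0$ is the exchange splitting at the band bottom for $P=1$. Appendix C proves the following for $P>0$ and $\eta\to0$:

$$
\Gamma_0,\ \Gamma_-=O(\eta);\qquad
\Gamma_+=O(\eta)\ \ {\rm for}\ P<P_c;\qquad
\Gamma_+/\eta\to\infty\ \ {\rm for}\ P>P_c. \tag{16}
$$

The last statement holds except possibly at isolated values of $P$. It expresses the fact that for $P>P_c$ the Larmor frequency lies inside the continuous spectrum of $A$.

At $P=0$ we have $\Gamma_0\ge\bar h^2/\eta\gamma_1$, so $\tau_s=O(\eta)$. By Eq. (16), $\tau_s$ is at least of order $1/\eta$ for $0<P<P_c$, whereas $\eta\tau_s\to0$ for $P>P_c$. Hence **if $P_c<1$, the SDT has a peak for all sufficiently weak scattering**. Its contrast with both sides diverges as $\eta\to0$, whatever the mixture of scattering processes.

### B. Temperature, impurity and interface field dependence

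For the nondegenerate gas with weak screening and an energy-independent scattering rate, Appendix B gives

$$
\Omega=\frac{\sqrt\pi\,N_eV_0}{4\sqrt{m^*T}}\,P,\qquad \sigma=0.186\,\Omega. \tag{17}
$$

The Coulomb line is therefore fairly narrow, with $\kappa=1+0.035\,\Omega^2\tau^2$.

Together with Eq. (11), this accounts for the main trends reported in Ref. [4].

- The peak polarization scales as $B\sqrt T/N_e$, up to the factor $\Omega_{\rm peak}/\omega$. It moves upward with field and temperature and finally leaves the range $P\le1$.
- Impurities reduce $\tau$. This lowers the peak, moves it from $0.615\,\omega$ toward $0.84\,\omega$, and removes it at $\omega\tau\simeq2.50$.
- Since $\Gamma\propto\alpha^2$, a fourfold reduction of the interface electric field lengthens the SDT sixteenfold, as found numerically.

The reported shift of the peak with the interface field lies beyond our order in $\alpha$. We have not attempted a quantitative fit to the curves of Ref. [4].

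### C. Magnetic field dependence of the spin dephasing

At fixed $P$, Eq. (9) gives $1/\tau_s=3\Gamma_0/2$ in weak fields and $1/\tau_s=\Gamma_0$ in strong fields. The ratio $3/2$ is independent of polarization, interaction and scattering.

Between these limits the SDT need not be monotonic. By Eq. (10), at $\omega=|\Omega|$ we have $1/\tau_s\ge\bar h^2\tau/4\kappa$, while $\Gamma_0\le\kappa\bar h^2\tau/(\kappa+\Omega^2\tau^2)$. The SDT therefore has a minimum at a finite field whenever

$$
\Omega^2\tau^2>\kappa(6\kappa-1). \tag{18}
$$

This sufficient condition holds at any degeneracy. For a single mode with $\Omega\tau\gg1$, the resonant field shortens the SDT by the factor $(\Omega\tau)^2/6$ relative to weak fields. When Eq. (18) holds, the increase of the SDT with field seen in Ref. [4] cannot extend over all fields.

### D. Conversion of transverse into longitudinal spin

At $\theta=\pi/2$, Eq. (8) gives $\dot P_x=-P(\Gamma_+-\Gamma_-)/4$. This vanishes in the linear theory. Near the resonance it is comparable to $\dot P$, so a transverse spin generates a longitudinal one, directed toward lower Zeeman energy.

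In the variables $u=(P+P_x)/2$ and $w=(P-P_x)/2$, Eqs. (6) and (8) become

$$
\dot u=-\frac uP\,(2w\Gamma_0+u\Gamma_+),\qquad
\dot w=-\frac wP\,(2u\Gamma_0+w\Gamma_-). \tag{19}
$$

Both variables are nonnegative and nonincreasing. For a transverse initial polarization $P_0$, both start at $P_0/2$. Hence, at all times and for any scattering,

$$
|P_x(t)|\le P_0/2. \tag{20}
$$

We now show that the constant $1/2$ is optimal. Take the weak-scattering Coulomb gas of Sec. III(A) with $P_0>P_c$, and put $P_*=\max(P_c,P_0/2)$. Since $P$ decreases strictly, we can use it as the independent variable:

$$
\frac{dw}{dP}=\frac{2uw\Gamma_0+w^2\Gamma_-}{4uw\Gamma_0+u^2\Gamma_++w^2\Gamma_-}\in[0,1].
$$

For $P>P_*$ we have $u\ge P-P_0/2>0$, and therefore

$$
\frac{dw}{dP}\le\frac{P^2}{(P-P_0/2)^2}\,\frac{\Gamma_0+\Gamma_-}{\Gamma_+}.
$$

By Eq. (16) this tends to zero for almost every $P$ in $(P_*,P_0)$. Dominated convergence then gives $w\to P_0/2$ uniformly on that interval. The transverse polarization $P_\perp=2\sqrt{uw}$ thus follows the parabola

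$$
P_\perp^2=P_0(P_0+2P_x) \tag{21}
$$

until $P=P_*$. At that point

$$
\boxed{\;P_x=-\min\,(P_0-P_c,\ P_0/2).\;} \tag{22}
$$

For $P_0\ge2P_c$ the transverse spin disappears completely, and exactly half of it reappears along the field axis.

The converted spin is long lived, because $d(-P_x)/dt\ge\dot w\ge-w(2\Gamma_0+\Gamma_-)$ and these rates are $O(\eta)$. In the incoherently summed coherence of Ref. [4], the conversion would appear as a rise of the oscillation minima.

### E. Beyond the kinetic equations

Equation (1) is a weak-interaction theory, and its scattering terms ignore the Zeeman energy. The form of Eqs. (6) and (8) does not depend on these approximations. To see this we apply the golden rule to a slowly evolving Gibbs state, a standard method for weakly broken conservation laws [13].

Let $H_0$ be the full Hamiltonian of $N$ electrons without the Zeeman and Rashba terms. Let $|i\rangle$ be the joint eigenstates of $H_0$ and of the total spin along ${\bf n}$, with eigenvalues $E_i$ and $m_i$. Their weights are $p_i\propto e^{-(E_i-\lambda m_i)/T}$, where $\lambda=\mu_+-\mu_-$.

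In the rotating frame the perturbation is

$$
\tfrac12\sum_j\big(h_\parallel\sigma^n_j+h_\perp\sigma^-_j+h^*_\perp\sigma^+_j\big),
$$

where $\sigma^\pm$ raise and lower the spin along ${\bf n}$ and the fields are given by Eq. (4). Each lowering event reduces $NP$ by 2. Each absorbed quantum $\omega$ reduces $NP_x$ by 2, by energy conservation in the laboratory frame.

Define $J^a=\sum_jh({\bf k}_j)\sigma^a_j$. Subtracting the reverse processes by detailed balance, we recover Eq. (6) with

$$
\Gamma(\nu)=\frac{\pi}{NP}\big[1-e^{-(\lambda+\nu)/T}\big]\sum_{if}p_i|J^-_{fi}|^2\,\delta(E_f-E_i-\nu). \tag{23}
$$

Equation (8) acquires the additional term $-P\,\Gamma_L\sin^2\theta$ from $h_\parallel$, where

$$
\Gamma_L=\frac{\pi}{4NP}\big[1-e^{-\omega/T}\big]\sum_{if}p_i|J^n_{fi}|^2\,\delta(E_f-E_i-\omega).
$$

This is a Gilbert damping of the type studied in Ref. [10]. The true equilibrium, $\theta=\pi$ and $\lambda=\omega$, is now stationary, as it must be.

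Equation (9) therefore holds at any interaction strength, with $\Gamma$ given by Eq. (23). The channel $\Gamma_+$ still conserves $P-P_x$, which is the origin of Eq. (21). The equation for $\dot w$ gains the term $2uw\Gamma_L/P$, so Eq. (20) persists as long as $\lambda\ge\omega$ and $\Gamma_L\le\Gamma_0$. For InAs at 1.5 T, 120 K and $P=75\%$, one has $\omega\simeq1.3$ meV and $\lambda\approx20$ meV.

## IV. CONCLUSION

We have reduced the kinetic Bloch equations of a polarized Rashba QW in the Voigt configuration to two closed equations. The SDT is given by one response function, evaluated at the frequencies $0$ and $\pm\omega$.

This explains the anomalous peak of Weng and Wu and revises its interpretation. The resonance of the HF and Zeeman fields shortens the SDT, and the peak occurs before the resonance is reached. We obtained the threshold, position and height of the peak for a single mode. For the nondegenerate Coulomb gas we proved its existence at weak scattering.

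The theory also predicts a minimum of the SDT as a function of field, and a conversion of transverse into longitudinal spin with a sharp efficiency limit of one half.

All results are of leading order in $\alpha$. Equations (16), (21) and (22) are limiting laws in which $\alpha\to0$ is taken before $\eta\to0$, and we have not estimated how fast they are approached. At finite scattering the rates are controlled by Eq. (10).

## APPENDIX A: SCATTERING TERMS

In matrix form, the scattering terms of Ref. [4] are

$$
\dot\rho_{\bf k}|_{\rm scatt}=\frac12\sum_{{\bf k}'}\Big[W_{{\bf k}'{\bf k}}\{\rho_{{\bf k}'},1-\rho_{\bf k}\}-W_{{\bf k}{\bf k}'}\{\rho_{\bf k},1-\rho_{{\bf k}'}\}\Big].
$$

Here $W_{{\bf k}{\bf k}'}$ is the rate for ${\bf k}\to{\bf k}'$. It contains the impurity and phonon rates and the Coulomb rate

$$
2\pi V_{\bf q}^2\sum_{\bf p}{\rm Tr}[\rho_{\bf p}(1-\rho_{{\bf p}+{\bf q}})]\,\delta(\varepsilon_{\bf k}+\varepsilon_{\bf p}-\varepsilon_{{\bf k}'}-\varepsilon_{{\bf p}+{\bf q}}),\qquad {\bf q}={\bf k}-{\bf k}'.
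$$

A transverse perturbation does not change this trace at first order. The off-diagonal element $d_{\bf k}\propto s_k\phi_{\bf k}$ therefore obeys

$$
\dot d_{\bf k}=\sum_{{\bf k}'}(M_{{\bf k}'{\bf k}}d_{{\bf k}'}-M_{{\bf k}{\bf k}'}d_{\bf k}),\qquad
M_{{\bf k}{\bf k}'}=\tfrac12\big[W_{{\bf k}{\bf k}'}(2-N_{k'})+W_{{\bf k}'{\bf k}}N_{k'}\big].
$$

Put $\xi=e^{\varepsilon_k/T}$, $\xi'=e^{\varepsilon_{k'}/T}$ and $z_\pm=e^{\mu_\pm/T}$. Detailed balance gives $W_{{\bf k}{\bf k}'}=\xi\,U_{{\bf k}{\bf k}'}$ with $U$ symmetric. Inserting $f_{k\pm}=z_\pm/(\xi+z_\pm)$, we find

$$
s_kM_{{\bf k}{\bf k}'}=\tfrac12U_{{\bf k}{\bf k}'}\,\xi\xi'(z_+-z_-)\sum_\pm\frac1{(\xi+z_\mp)(\xi'+z_\pm)},
$$

which is symmetric in ${\bf k}$ and ${\bf k}'$. Hence

$$
(C\phi)_{\bf k}=\sum_{{\bf k}'}M_{{\bf k}{\bf k}'}(\phi_{\bf k}-\phi_{{\bf k}'})
$$

is symmetric, and it is positive on functions odd in ${\bf k}$. In the nondegenerate limit $M=W$, independent of $P$.

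## APPENDIX B: BOUNDS ON THE RESPONSE

The following are variational bounds of the type introduced for non-self-adjoint problems in Ref. [14]. Let $L=A-\nu$ and $\varphi=(C+iL)^{-1}h$, so that $\Gamma=\langle\varphi,C\varphi\rangle$.

We have $\bar h^2=\langle(C-iL)h,\varphi\rangle$. The Cauchy-Schwarz inequality with weight $C$ gives

$$
\Gamma\ge\frac{\bar h^4}{\langle h,Ch\rangle+\langle Lh,C^{-1}Lh\rangle}. \tag{B1}
$$

For any real function $y$, the equation for $\varphi$ gives $\Gamma={\rm Re}\langle h-Ly-iCy,\varphi\rangle$. The same inequality then yields

$$
\Gamma\le\langle h-Ly,C^{-1}(h-Ly)\rangle+\langle y,Cy\rangle. \tag{B2}
$$

In both cases the cross terms cancel because the functions and operators are real.

By definition,

$$
\langle h,C^{-1}Lh\rangle=\bar h^2\tau(\Omega-\nu),\qquad
\langle Lh,C^{-1}Lh\rangle=\bar h^2\tau\big[(\Omega-\nu)^2+\sigma^2\big].
$$

Equation (B1) is then the lower bound in Eq. (10). Taking $y=th$ in Eq. (B2) and minimizing over $t$ gives the upper bound.

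For Eq. (17), $C$ is a constant, so $\Omega$ and $\sigma^2$ are the mean and variance of $A$ in the state $h$. For $q_0\to0$, $Ak_y$ equals $PN_eV_0$ times the Maxwell average of $q_y/q$ over ${\bf k}'$. Averaged over both momenta, $q$ has mean $\sqrt{\pi m^*T}$. This gives $\Omega$.

The second moment involves the mean cosine of the angle between ${\bf k}-{\bf k}'$ and ${\bf k}-{\bf k}''$. For isotropic planar Gaussian vectors with correlation $r$, this mean is $(\pi r/4)\,{}_2F_1(\tfrac12,\tfrac12;2;r^2)$ [15]. Here $r=1/2$, and so

$$
1+\sigma^2/\Omega^2={}_2F_1(\tfrac12,\tfrac12;2;\tfrac14)=1.0346 .
$$

## APPENDIX C: SPECTRUM OF THE EXCHANGE OPERATOR

We prove Eq. (16) for $q_0>0$. We work in the Hilbert space of functions $f(k)k_y/k$ with the Maxwell weight. There $A_1=\Delta-K$, where

$$
\Delta(k)=\sum_{{\bf k}'}V_{{\bf k}-{\bf k}'}n_{k'},\qquad (K\phi)_{\bf k}=\sum_{{\bf k}'}V_{{\bf k}-{\bf k}'}n_{k'}\phi_{{\bf k}'}.
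$$

The function $\Delta$ is a convolution of two radially decreasing functions, so $\Delta'<0$ for $k>0$. At large $k$, $\Delta\sim N_eV_0/k$ and $k\Delta'/\Delta\to-1$.

The interaction is a positive superposition of the positive-definite functions $e^{-tq}$. Hence $K\ge0$ and $0\le A_1\le\Delta_0$. Because of the Gaussian weight, $K$ and $Q=\Delta^{-1/2}K\Delta^{-1/2}$ are Hilbert-Schmidt operators. The quadratic form of $A_1$ vanishes only on constants, which are not in our space. Thus zero is not an eigenvalue of $A_1$, and $1-Q$ is invertible.

**(i) Off resonance.** If $(A-\nu)y=h$ has a normalizable solution, Eq. (B2) gives $\Gamma(\nu)\le\eta\gamma_1\|y\|^2$. Such a solution exists for $\nu<0$ and for $\nu>P\Delta_0$.

For $\nu=0$, take $y_1=\Delta^{-1/2}(1-Q)^{-1}\Delta^{-1/2}h$. Then $Ky_1$ is bounded, so $y_1=(h+Ky_1)/\Delta$ grows at most as $k^2$. It is therefore normalizable, and $y=y_1/P$. This proves the first two statements of Eq. (16).

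It remains to treat frequencies inside the spectrum. Let $\mu$ be the spectral measure of $A_1$ in the state $h$. We show that its density is positive on $(0,\Delta_0)$ except at isolated points.

**(ii) The support of $\mu$ reaches zero.** Since $V_q$ decreases with $q$, the radial kernel of $K$ on the first harmonic is positive. The Dyson series in $K$ then gives

$$
\langle h,e^{-tA_1}h\rangle\ge\langle h,e^{-t\Delta}h\rangle .
$$

The right side decays more slowly than any exponential, because $\Delta\to0$ at large $k$. Hence $\mu$ has weight in every interval $(0,\nu_0)$.

**(iii) Eigenvalues do not accumulate at zero.** We absorb $\sqrt{n_k}$ into the functions and apply the unitary dilation ${\bf k}\to e^\zeta{\bf k}$. This gives $A_1(\zeta)=\Delta(e^\zeta k)-K(\zeta)$, where $K(\zeta)$ has the kernel

$$
e^{2\zeta}\sqrt{n(e^\zeta k)}\;V(e^\zeta|{\bf k}-{\bf k}'|)\,\sqrt{n(e^\zeta k')}.
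$$

The family $A_1(\zeta)$ is bounded and analytic for small complex $\zeta$. Every eigenfunction therefore obeys the virial identity $\langle\phi,(k\Delta'-K')\phi\rangle=0$, with $K'=dK/d\zeta$ at $\zeta=0$. The operator $Q'=\Delta^{-1/2}K'\Delta^{-1/2}$ is again Hilbert-Schmidt.

Suppose that eigenvalues $\nu_j\to0$ exist, and normalize $\psi_j=\Delta^{1/2}\phi_j$ to one. Then

$$
(1-\nu_j/\Delta)\psi_j=Q\psi_j .
$$

Any weak limit satisfies $\psi=Q\psi$ and so vanishes. By compactness, $Q\psi_j$ and $Q'\psi_j$ tend to zero in norm. The displayed equation then shows that $\psi_j\to0$ in norm on every bounded range of $k$. The virial identity becomes

$$
0=\langle\psi_j,(k\Delta'/\Delta-Q')\psi_j\rangle\to-1,
$$

which is a contradiction.

**(iv) The density is analytic.** We use the method of Aguilar and Combes [16]. For $\zeta=i\epsilon$,

$$
\Delta(e^\zeta k)=\Delta+i\epsilon k\Delta'+O(\epsilon^2)
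$$

uniformly in $k$. Over any compact subinterval of $(0,\Delta_0)$, this curve lies strictly below the real axis for small $\epsilon>0$.

The operator $K(\zeta)$ is compact and $\sqrt{n_k}\,h$ is analytic under dilations. The analytic Fredholm theorem therefore continues $\langle h,(A_1-z)^{-1}h\rangle$ meromorphically from ${\rm Im}\,z>0$ across the subinterval.

On $(0,\Delta_0)$ the measure $\mu$ thus consists of isolated atoms and a density that is the restriction of a meromorphic function. By (ii) and (iii) the density is not identically zero. Its zeros are therefore isolated.

**(v) On resonance.** Let $P>P_c$, and let the density be positive at $\omega/P$. Then $\int d\mu(a)\,(Pa-\omega)^{-2}=\infty$, so $(A-\omega)y=h$ has no normalizable solution.

Let $\varphi_\eta=[\eta C_1+i(A-\omega)]^{-1}h$, so that $\Gamma_+/\eta\ge\gamma_0\|\varphi_\eta\|^2$. If this stayed bounded along a sequence $\eta\to0$, a weak limit would satisfy $i(A-\omega)\varphi=h$. That is impossible. Hence $\Gamma_+/\eta\to\infty$, which completes the proof of Eq. (16).
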